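\documentclass{amsart}

\usepackage{amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\ind}{\operatorname{ind}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Elliptic bindings via invariant lines]{Elliptic bindings on the real projective three-space via invariant lines and ribbon concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hryniewicz and Salom\~ao proved that near any dynamically convex contact form on $\R P^3$, all contact forms have a $2$-unknotted, non-hyperbolic closed Reeb orbit of bounded period, with self-linking number $-1/2$ and rotation number in $(1/2,1]$. We give a short proof of this theorem. The orbit is found by stretching a pseudo-holomorphic line in $\C P^2$ that is invariant under the antipodal map, and one index inequality shows that it is elliptic. By the maximum principle the line contains a ribbon concordance from a Hopf circle down to the lifted orbit, so a classical lemma of Gordon determines the knot type. No moduli space of finite-energy planes is needed.
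\end{abstract}

\maketitle

\section{Introduction}

\subsection{Symplectic Dynamics on the real projective three-space}

This paper gives a short proof of the main theorem of Hryniewicz and Salom\~ao in~\cite{HS}, which concerns dynamically convex Reeb flows on $\R P^3$. Examples of such flows are the geodesic flows of sufficiently pinched Finsler two-spheres~\cite{HP} and, for suitable energies and mass ratios, the regularized motion near the light primary in the planar circular restricted three-body problem~\cite{AFFHvK}.

Such a flow lifts to $S^3$, where Hofer, Wysocki and Zehnder~\cite{convex} found an unknotted periodic orbit with self-linking number $-1$ and Conley-Zehnder index~$3$. Two questions remain.
\begin{itemize}
\item[a)] Can this orbit be chosen invariant under the antipodal map, so that it descends to a rational unknot in $\R P^3$?
\item[b)] Can it also be chosen non-hyperbolic?
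\end{itemize}
The main theorem of~\cite{HS} answers both affirmatively. A second result of that paper, which we do not revisit, shows that the orbit binds a rational open book whose pages are global surfaces of section~\cite[Corollary~1.8]{HS}.

The proof in~\cite{HS} follows a family of holomorphic planes in a symplectic cobordism until it breaks. The family is started by an existence theorem from~\cite{HLS} and is kept embedded by Siefring's intersection theory~\cite{sie}. The limiting tree may contain non-regular double covers, which need a separate analysis. Further Fredholm theory and asymptotic estimates show that the bottom plane projects to a spanning disk. Finally, a dynamical characterization of the tight three-sphere~\cite{char2} shows that the orbit is not contractible.

Schneider~\cite{Sch} extended this strategy to the lens spaces $L(p,1)$. Shibata~\cite{Shi1,Shi2} studied the existence and ellipticity of bindings on lens spaces using embedded contact homology. Elliptic orbits have also been obtained by variational methods under convexity assumptions~\cite{AOE}, and by homological methods~\cite{AM,Fer}.

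\subsection{Main result}

Let $\lambda$ be a contact form on $\R P^3$ and $X_\lambda$ its Reeb vector field. A closed Reeb orbit is a pair $P=(x,T)$, where $x$ is a trajectory of $X_\lambda$ and $T>0$ is a period of $x$. It is \emph{prime} if $T$ is the least period, and we write $P^k=(x,kT)$. It is \emph{elliptic-parabolic} if its transverse Floquet multipliers have modulus one. Its Conley-Zehnder index $\mu_{CZ}(P)$ and transverse rotation number $\rho(P)$ are recalled in \S~\ref{sec_linear}.

\begin{definition}[Hofer, Wysocki and Zehnder~\cite{convex}]
A contact form on $\R P^3$ is \emph{dynamically convex} if $\mu_{CZ}(P)\geq3$ for all contractible closed Reeb orbits $P$.
\end{definition}

A \emph{$2$-disk} for a knot $K$ is an immersion of the closed disk $\D$ which embeds the interior and maps $\partial\D$ onto $K$ as a double covering. A knot with a $2$-disk is called \emph{$2$-unknotted}. We prove the following statement, which is~\cite[Theorem~1.3]{HS}.

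\begin{theorem}[Hryniewicz and Salom\~ao]\label{main}
Given a dynamically convex contact form $\lambda$ on $\R P^3$, one can find $T>0$ and a neighborhood $\U$ of $\lambda$ in the $C^\infty$-topology such that each contact form in $\U$ has a prime closed Reeb orbit $P$ with these properties:
\begin{itemize}
\item[i)] The period of $P$ is less than $T$.
\item[ii)] $P$ is elliptic-parabolic and $1/2<\rho(P)\leq1$.
\item[iii)] $P$ is $2$-unknotted and has self-linking number $-1/2$.
\end{itemize}
\end{theorem}

The proof rests on two observations. The first is that the antipodal map of $\C^2$ fixes both the origin and the line at infinity of $\C P^2$. Hence, for an invariant almost complex structure, every pseudo-holomorphic line through the origin is invariant. We stretch the neck around the origin and keep only the top level of the limit. Its quotient meets the line at infinity once, so it cannot be a multiple cover. One index inequality then shows that it has a single end, at an orbit satisfying i) and ii).

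The second observation is that the knot type can be read off from the lines themselves, which are embedded. Each long enough stretched line contains an annulus joining a Hopf circle to a copy of the lifted orbit, and the radius has no local maximum on this annulus. The annulus is therefore a ribbon concordance. By a lemma of Gordon~\cite{Gor}, only the unknot lies below the unknot in a ribbon concordance.

Thus Gromov's theorem on lines and Gordon's lemma replace the holomorphic planes, the intersection theory of punctured curves, the analysis of multiple covers and lower levels, and the characterization of the three-sphere. SFT compactness and generic transversality, both also needed in~\cite{HS}, are used once each.

Several of the ideas are borrowed. Stretching lines in $\C P^2$ to study Reeb flows on $S^3$ goes back to Hofer, Wysocki and Zehnder~\cite{fols}. Our index count is modeled on the one for the root of the tree in~\cite{HS}. The reduction to the standard contact structure and the passage to degenerate forms also follow~\cite{HS}. The ribbon property of complex curves is classical, see~\cite{Has,Rud}.

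The closest results to our second observation are those of Abbondandolo, Edtmair and Kang~\cite{AEK} and of Hryniewicz, Salom\~ao and Siefring~\cite{HSS}. They use moduli spaces of fast planes to show that, on the boundary of a dynamically convex domain, an orbit bounding an embedded symplectic disk is unknotted. Chaidez and Tanny~\cite{CT} have a short argument for shortest orbits of centrally symmetric, uniformly convex domains, based on Clarke duality. Lemma~\ref{lem_knot} below resembles a question of Etnyre and Golla~\cite{EG} on slice knots with genus zero symplectic hats, but it does not answer it, because it needs the maximum principle. We are not aware of an earlier use of Gordon's lemma to identify the knot type of a Reeb orbit.

\section{Preliminaries}

This section fixes notation and states the results that we quote. Let
\[
\lambda_{\rm std}=\tfrac12\textstyle\sum_j(x_jdy_j-y_jdx_j)
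\]
be the Liouville form on $\C^2$, with coordinates $z_j=x_j+iy_j$, and let $\lambda_0$ be its restriction to the unit sphere $S^3$. The Reeb orbits of $\lambda_0$ are the Hopf circles, of period $\pi$. The contact structure $\xi_0=\ker\lambda_0$ is a complex line bundle, trivialized by
\[
Z(z_1,z_2)=(-\bar z_2,\bar z_1).
\]
These objects are invariant under $\sigma(z)=-z$. We use the same symbol for an object on $\R P^3=S^3/\sigma$ and for its lift to $S^3$.

\subsection{Invariants of linearized dynamics}\label{sec_linear}

Let $f:\R P^3\to(0,+\infty)$ be smooth, and let $P=(x,T)$ be a closed Reeb orbit of $f\lambda_0$. The rotation number $\rho(P)$ is the asymptotic mean number of turns, per time $T$, made by a vector in $\xi_0$ under the linearized flow along $x$. Both $\rho(P)$ and $\mu_{CZ}(P)$ are computed with respect to $Z$. Any other global trivialization gives the same values, because $H^1(\R P^3;\Z)=0$. We need the following standard facts, see~\cite{convex,fols}.
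\begin{itemize}
\item[(R1)] $\rho(P^k)=k\rho(P)$, and $\rho$ is continuous under $C^\infty$-convergence of contact forms and closed orbits.
\item[(R2)] $\mu_{CZ}(P)\geq3$ if and only if $\rho(P)>1$.
\item[(R3)] Suppose that $P$ is non-degenerate. If $P$ is hyperbolic then $\mu_{CZ}(P)=2\rho(P)$, and otherwise $\mu_{CZ}(P)=2\lfloor\rho(P)\rfloor+1$.
\end{itemize}

\subsection{Rational unknots and self-linking numbers}

Let $K$ be a knot transverse to $\xi_0$, oriented by $\lambda_0$, and let $K_Z$ be its push-off in the direction of $Z$. If $K\subset S^3$, then $\slk(K)$ is the linking number of $K$ and $K_Z$. If $K\subset\R P^3$ has an oriented $2$-disk, then $\slk(K)$ is $1/4$ of the intersection number of this disk with $K_Z$ traversed twice. Both numbers are invariant under transverse isotopy.

\begin{lemma}\label{lem_descent}
Let $K\subset\R P^3$ be a transverse knot whose preimage $\tilde K\subset S^3$ is an unknot with $\slk(\tilde K)=-1$. Then $K$ is $2$-unknotted and $\slk(K)=-1/2$.
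\end{lemma}

\begin{proof}
Let $E$ be the complement of an open tubular neighborhood of $K$. Its preimage $\tilde E$ is a solid torus. So $\pi_1(\partial\tilde E)\to\pi_1(\tilde E)$ is not injective, and neither is $\pi_1(\partial E)\to\pi_1(E)$. The loop theorem~\cite[Chapter~4]{Rol} gives a properly embedded disk $D\subset E$ whose boundary is essential in $\partial E$.

A lift of $D$ is a meridian disk of $\tilde E$, so its boundary runs once along $\tilde K$. Hence $\partial D$ runs twice along $K$. Identify the tubular neighborhood with $\R/\Z\times\D$. After an isotopy, $\partial D$ is the curve $t\mapsto(2t,e^{2\pi imt})$ with $m$ odd, and $D$ leaves it radially. Attaching the annulus $(r,t)\mapsto(2t,re^{2\pi imt})$, $0\leq r\leq1$, produces a $2$-disk for $K$.

This $2$-disk has two lifts, each with boundary $\tilde K$. The doubly traversed $K_Z$ lifts to $\tilde K_Z$, which has intersection number $\slk(\tilde K)=-1$ with each of them. Therefore $\slk(K)=-2/4$.
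\end{proof}

\subsection{Ribbon concordance}

Let $C\subset[c,b]\times S^3$ be a smooth properly embedded annulus with boundary $\{c\}\times K_0\cup\{b\}\times K_1$. It is a \emph{ribbon concordance} from $K_1$ down to $K_0$ if the projection $C\to[c,b]$ is a Morse function whose critical points are interior and have index $0$ or $1$.

\begin{theorem}[{Gordon~\cite[Lemma~3.1]{Gor}}]\label{thm_gordon}
Let $Y$ be the complement of a ribbon concordance from $K_1$ down to $K_0$. Then $\pi_1(S^3\setminus K_1)\to\pi_1(Y)$ is surjective and $\pi_1(S^3\setminus K_0)\to\pi_1(Y)$ is injective.
\end{theorem}

This result is purely topological. Its proof combines a handle decomposition of $Y$ with the Gerstenhaber-Rothaus theorem on equations over groups and the residual finiteness of knot groups.

\begin{corollary}\label{cor_gordon}
If there is a ribbon concordance from the unknot down to $K_0$, then $K_0$ is the unknot.
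\end{corollary}

\begin{proof}
The group of $K_0$ embeds in a quotient of $\Z$, so it is cyclic. Only the unknot has a cyclic group~\cite[Chapter~4]{Rol}.
\end{proof}

\subsection{Pseudo-holomorphic curves}\label{sec_curves}

The Fubini-Study form on $\C P^2$ is the extension $\omega$ of $d\big(\lambda_{\rm std}/(1+|z|^2)\big)$ from $\C^2$. For an $\omega$-compatible almost complex structure $J$, a \emph{$J$-line} is a $J$-holomorphic sphere homologous to a projective line.

\begin{theorem}[{Gromov~\cite[2.4.A]{Gro}}]\label{thm_gromov}
Any two distinct points of $\C P^2$ lie on a unique $J$-line. Every $J$-line is embedded, and distinct $J$-lines meet in exactly one point, transversally.
\end{theorem}

Now let $W$ be the completion of a compact symplectic four-manifold with concave boundary $(M,\lambda)$, where $\lambda$ is a non-degenerate contact form. Let $J$ be a compatible almost complex structure which is \emph{cylindrical} on the end $(-\infty,0]\times M$. This means that there $J$ is invariant under translations of the first coordinate $a$, preserves $\ker\lambda$, and sends $\partial_a$ to $X_\lambda$.

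A \emph{punctured sphere} is a $J$-holomorphic map $u:\C P^1\setminus\Gamma\to W$ of finite Hofer energy, where $\Gamma$ is a finite set of non-removable punctures. By~\cite{props1}, each $z\in\Gamma$ has an \emph{asymptotic limit} $P_z=(x,T)$. That is, in holomorphic polar coordinates $(s,t)\in(-\infty,0]\times\R/\Z$ at $z$, the map $u$ approaches a cylinder $(Ts+a_0,x(Tt))$ with all derivatives as $s\to-\infty$. A non-constant punctured sphere is either somewhere injective or a multiple cover.

Given a trivialization of $\ker\lambda$ by a section $Z$, let $c_1(u)$ be the algebraic count of zeros of a section of $u^*\Lambda^2_\C TW$ that equals $\partial_a\wedge Z$ near $\Gamma$. The Fredholm index of $u$ is
\begin{equation}\label{eq_index}
\ind(u)=\#\Gamma-2+2c_1(u)-\sum_{z\in\Gamma}\mu_{CZ}(P_z).
\end{equation}

\begin{theorem}[{Generic transversality~\cite{props3,Dra}, see \cite[Lecture~7]{Wen}}]\label{thm_generic}
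Let $U$ be an open subset of the compact part of $W$. After an arbitrarily $C^\infty$-small compatible perturbation of $J$ that leaves it unchanged outside $U$, the somewhere injective punctured spheres meeting $U$, up to reparametrization, form countably many smooth manifolds. The dimension near $u$ is $\ind(u)$.
\end{theorem}

Adding a marked point raises the dimension by two. So, by Sard's theorem, the spheres in Theorem~\ref{thm_generic} with $\ind(u)\leq1$ sweep out a set of measure zero in $W$.

\begin{theorem}[{SFT compactness~\cite[Theorem~10.3]{BEHWZ}, see also~\cite{CM}}]\label{thm_sft}
Let $B$ be a Liouville domain with non-degenerate boundary in a closed symplectic manifold. Let $J_n$ be obtained from a compatible almost complex structure, cylindrical near $\partial B$, by inserting a neck of length $n$ along $\partial B$. Then any sequence of $J_n$-holomorphic spheres in a fixed non-zero homology class, with a fixed number of marked points, has a subsequence converging to a stable connected holomorphic building of genus zero.
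\end{theorem}

We only use the top level of the building. It is a nodal union of punctured spheres in the completion $W$ of the complement of $B$. Each of its components is a $C^\infty_{\rm loc}$-limit, away from punctures and nodes, of M\"obius reparametrizations of the given spheres. The top level carries the limits of those marked points whose images stay in a compact subset of $W$. It also has the same intersection numbers with closed surfaces in $W$ as the given spheres. Stability means that each constant component has at least three marked or nodal points.

\section{Proof of Theorem~\ref{main}}

Let $\F$ be the set of smooth functions $f:\R P^3\to(0,1)$ such that $\rho(P)>1$ for every contractible closed Reeb orbit $P$ of $f\lambda_0$ with period at most $\pi$. In \S~\ref{sec_degenerate} we reduce the theorem to contact forms $f\lambda_0$ with $f\in\F$.

\begin{lemma}\label{lem_short}
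Let $f\in\F$ and let $P$ be a closed Reeb orbit of $f\lambda_0$ with period at most $\pi/2$. Then $\rho(P)>1/2$. If $\rho(P)\leq1$, then $P$ is prime and non-contractible.
\end{lemma}

\begin{proof}
The orbit $P^2$ is contractible and has period at most $\pi$, so $2\rho(P)>1$. If $P=Q^k$ with $k\geq2$, the same bound for $Q$ gives $\rho(P)>k/2\geq1$. If $P$ is contractible, then $\rho(P)>1$ by the definition of $\F$.
\end{proof}

\subsection{The non-degenerate case}

\begin{proposition}\label{prop_nondeg}
Let $f\in\F$ and suppose that $\lambda=f\lambda_0$ is non-degenerate. Then $\lambda$ has a prime closed Reeb orbit $P$ such that:
\begin{itemize}
\item[i)] The period of $P$ is at most $\pi/2$.
\item[ii)] $P$ is elliptic and $1/2<\rho(P)<1$.
\item[iii)] The preimage of $P$ in $S^3$ is an unknot with self-linking number $-1$.
\end{itemize}
\end{proposition}

We fix such an $f$ until the end of \S~\ref{sec_end}.

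\subsubsection{Almost complex structures}

Write $\C P^2=\C^2\cup\ell$ and $W=\C P^2\setminus\{0\}$. The involution $\sigma$ extends to $\C P^2$, with fixed point set $\{0\}\cup\ell$. Choose smooth functions $\beta,\varphi:\R\to[0,1]$ such that
\begin{itemize}
\item $\beta=0$ for $a\leq0$, $\beta=1$ for $a\geq1$, and $\beta'>0$ on $(0,1)$;
\item $\varphi=e^a/2$ for $a\leq0$, $\varphi=e^{4a}/(1+e^{4a})$ for $a\geq1$, and $\varphi'>0$.
\end{itemize}
On $\R\times S^3$ set
\[
h(a,x)=(1-\beta(a))f(x)+\beta(a),\qquad \alpha=h\lambda_0 .
\]
Since $f<1$, we have $\partial_ah\geq0$, with strict inequality for $0<a<1$. We identify $\R\times S^3$ with $\C^2\setminus\{0\}$ by the $\sigma$-equivariant diffeomorphism
\[
(a,x)\mapsto z=\sqrt{\frac{\varphi h}{1-\varphi h}}\;x .
\]
Then $\lambda_{\rm std}/(1+|z|^2)=\varphi\alpha$, so $\omega=d(\varphi\alpha)$. For $a\leq0$ we have $2\omega=d(e^a\lambda)$, and for $a\geq1$ we have $z=e^{2a}x$. We denote by $S_c$ the sphere $\{a=c\}$ and by $B_c\subset\C^2$ the closed ball that it bounds.

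Let $X_a$ be the Reeb vector field of $h(a,\cdot)\lambda_0$. Define $J_*$ on $\R\times S^3$ by
\[
J_*\partial_a=X_a,\qquad J_*|_{\xi_0}=i .
\]
It is $\sigma$-invariant and cylindrical for $a\leq0$. For $a\geq1$ it is the standard complex structure, so it extends to $W$. We have $\alpha=-da\circ J_*$, and for $v=s\partial_a+tX_a+\eta$ with $\eta\in\xi_0$,
\[
(da\wedge\alpha)(v,J_*v)=s^2+t^2,\qquad
d\alpha(v,J_*v)=\frac{\partial_ah}{h}(s^2+t^2)+h|\eta|^2 .
\]
The complex lines ${\rm span}(\partial_a,X_a)$ and $\xi_0$ are $\omega$-orthogonal, so these formulas show that $J_*$ is $\omega$-compatible. They also show that $d\alpha$ tames $J_*$ on the closure of
\[
U=\{1/3<a<2/3\}.
\]

Let $J$ be a $\sigma$-invariant, $\omega$-compatible almost complex structure on $W$ that equals $J_*$ outside $U$, and set $\alpha_J=-da\circ J$. We take $J$ so $C^1$-close to $J_*$ that $d\alpha_J$ tames $J$ on $U$ and that $\partial_a,Z$ remain complex linearly independent. Then, on all of $\R\times S^3$,
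\begin{equation}\label{eq_convex}
d\alpha_J(v,Jv)\geq0,\qquad d(e^a\alpha_J)(v,Jv)>0\qquad\text{for } v\neq0 .
\end{equation}
If $u(s+it)$ is a $J$-holomorphic map into $\R\times S^3$, then $u^*d(e^a\alpha_J)=\Delta(e^{a\circ u})\,ds\wedge dt$. Hence
\begin{equation}\label{eq_sub}
\Delta(e^{a\circ u})\geq0,\quad\text{with strict inequality where }du\neq0 .
\end{equation}
In particular, $a$ has no local maximum on a non-constant $J$-holomorphic curve. We refer to this as the \emph{maximum principle}.

\subsubsection{Fredholm theory}\label{sec_fredholm}

The quotient $\hat W=W/\sigma$ is a smooth almost complex manifold. Indeed, $(z_2/z_1,1/z_1)$ is a chart near $\ell$ in which $\sigma$ changes the sign of the second coordinate. So
\begin{equation}\label{eq_chart}
(w_1,w_2)=(z_2/z_1,\,z_1^{-2})
\end{equation}
and its analogue with $z_1,z_2$ exchanged are holomorphic charts near the image $\hat\ell$ of $\ell$. If we modify $\varphi$ on $\{a>1\}$ to be $1-|z|^{-4}$ near $\ell$, keeping $\varphi'>0$, then $d(\varphi\alpha)$ descends to a symplectic form on $\hat W$ compatible with $J$. Thus $\hat W$ is a completion as in \S~\ref{sec_curves}, with one end, over $(\R P^3,\lambda)$.

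We now fix $J$ by applying Theorem~\ref{thm_generic} to $J_*$ and $U/\sigma\subset\hat W$. By the remark following that theorem, we can choose a point $q\in U$, with image $\hat q\in\hat W$, such that
\begin{equation}\label{eq_generic}
\text{every somewhere injective punctured sphere through $\hat q$ has index $\geq2$.}
\end{equation}

\subsubsection{Existence of invariant lines}

Choose a $\sigma$-invariant, $\omega$-compatible almost complex structure $J_0$ on $\C P^2$ that equals $J$ outside $B_{-1}$. It can be obtained from an invariant metric by polar decomposition. The Liouville flow of $\lambda_{\rm std}/(1+|z|^2)$ for time $-n$ maps $B_0$ onto $B_{-n}$ by $(a,x)\mapsto(a-n,x)$. Let $J_n$ be the push-forward of $J_0$ on $B_{-n}$, and let $J_n=J$ elsewhere. Then $J_n$ is $\sigma$-invariant and $\omega$-compatible, and it is the result of inserting a neck of length $n$ along $S_0$. Note that $\ell$ is a $J_n$-line.

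By Theorem~\ref{thm_gromov} there is a $J_n$-line $L_n$ through $0$ and $q$, and it meets $\ell$ in a single point $p_n$. The $J_n$-lines $L_n$ and $\sigma(L_n)$ both contain $0$ and $p_n$, so they coincide. Parametrize $L_n$ by the $J_n$-holomorphic embedding $u_n:\C P^1\to\C P^2$ with
\[
u_n(0)=0,\qquad u_n(1)=q,\qquad u_n(\infty)=p_n .
\]
The M\"obius involution $u_n^{-1}\circ\sigma\circ u_n$ fixes $0$ and $\infty$ but not $1$. Therefore
\begin{equation}\label{eq_equiv}
u_n(-z)=\sigma(u_n(z)).
\end{equation}

\subsubsection{Compactness}

\begin{lemma}\label{lem_compact}
A subsequence of $u_n$ converges in $C^\infty_{\rm loc}(\C P^1\setminus\Gamma)$ to a punctured sphere $u:\C P^1\setminus\Gamma\to W$. It meets $\ell$ only at $z=\infty$, transversally, and
\[
0\in\Gamma=-\Gamma,\qquad u(1)=q,\qquad u(-z)=\sigma(u(z)).
\]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm_sft} with marked points $1,-1,\infty$. Their limits lie on the top level and have three distinct images: $q$, $\sigma(q)$ and a point of $\ell$.

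Each non-constant component of the top level meets $\ell$. Otherwise $a$, which tends to $-\infty$ at the punctures, would attain a maximum on it. Its intersection number with $\ell$ is then positive, also when it covers $\ell$, because $\ell\cdot\ell=1$. These numbers add up to $L_n\cdot\ell=1$. So there is exactly one non-constant component $u$.

Since the genus is zero, a maximal connected union of constant components in the top level is a tree attached to $u$ at one node. By stability it carries at least two marked points, which is impossible because their images are distinct. Hence the top level consists of $u$ alone.

Parametrize $u$ so that its marked points are $1,-1,\infty$. The M\"obius reparametrizations then converge to the identity, and so $u_n\to u$ away from $\Gamma$. As $u(1)=q\notin\ell$ and $u\cdot\ell=1$, positivity of intersections shows that $\infty$ is the only intersection with $\ell$ and that it is transverse. The symmetry follows from~\eqref{eq_equiv}. Finally, $0\in\Gamma$ because $u_n(0)=0\notin W$.
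\end{proof}

We pass to this subsequence. Near $\ell$ the complex structure is standard, so $u$ has a Laurent expansion
\begin{equation}\label{eq_laurent}
u(z)=vz+O(1)\quad\text{as }z\to\infty,\qquad v\in\C^2\setminus\{0\},
\end{equation}
and so does each $u_n$. By symmetry, $u$ descends to a punctured sphere
\[
\hat u:\C P^1\setminus\hat\Gamma\to\hat W,\qquad \hat u(z^2)=[u(z)],\qquad \hat\Gamma=\{z^2:z\in\Gamma\}.
\]
In the chart~\eqref{eq_chart} one sees that $\hat u$ is holomorphic at $\infty$ and transverse to $\hat\ell$ there. This is its only intersection with $\hat\ell$, so $\hat u$ is not a multiple cover. Since $\hat u(1)=\hat q$, condition~\eqref{eq_generic} gives
\begin{equation}\label{eq_ind2}
\ind(\hat u)\geq2 .
\end{equation}

\subsubsection{Conley-Zehnder indices}

\begin{lemma}\label{lem_index}
We have $\Gamma=\{0\}$. The asymptotic limit $P$ of $\hat u$ at $0$ has period at most $\pi/2$ and satisfies $\mu_{CZ}(P)=1$.
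\end{lemma}

\begin{proof}
By~\eqref{eq_laurent}, the integral of $u^*\alpha_J$ over $\{|z|=R\}$ tends to $\pi$ as $R\to\infty$. Stokes' theorem and~\eqref{eq_convex} show that the periods of the asymptotic limits of $u$ add up to at most $\pi$. So the periods of the asymptotic limits $P_z$ of $\hat u$ add up to at most $\pi/2$. Lemma~\ref{lem_short} and (R3) give $\mu_{CZ}(P_z)\geq1$ for all $z\in\hat\Gamma$. If $z\neq0$, then $P_z$ is the projection of an asymptotic limit of $u$. It is therefore contractible, and $\mu_{CZ}(P_z)\geq3$ by (R2).

Next we compute $c_1(\hat u)$. The section $\partial_a\wedge Z$ of $\Lambda^2_\C T\hat W$ has no zeros on $\hat W\setminus\hat\ell$. For $a\geq1$ it is a positive multiple of
\[
\partial_{z_1}\wedge\partial_{z_2}=2w_2^2\,\partial_{w_1}\wedge\partial_{w_2},
\]
which extends over $\hat\ell=\{w_2=0\}$ with a zero of order two. As $\hat u$ crosses $\hat\ell$ once, $c_1(\hat u)=2$. Now~\eqref{eq_index} and~\eqref{eq_ind2} read
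\[
2\leq\ind(\hat u)=2-\sum_{z\in\hat\Gamma}\big(\mu_{CZ}(P_z)-1\big).
\]
Hence $\mu_{CZ}(P_z)=1$ for every $z\in\hat\Gamma$, and $0$ is the only puncture.
\end{proof}

\subsubsection{Knot types}

The next lemma concerns a single line and uses no dynamical assumption.

\begin{lemma}\label{lem_knot}
Let $-n<c<0$. Suppose that $L_n$ is transverse to $S_c$ and that $K=L_n\cap S_c$ is connected. Then $K$ is an unknot, it is transverse to $\xi_0$, and $\slk(K)=-1$.
\end{lemma}

\begin{proof}
The circle $K$ divides $L_n$ into the disk $D=L_n\cap B_c$ and a disk containing $p_n$. Take $b$ large. By the expansion~\eqref{eq_laurent} for $u_n$, the sphere $S_b$ cuts off a small disk around $p_n$ transversally, along a knot $K_1$ that is $C^1$-close to a Hopf circle. So $K_1$ is an unknot, and
\[
C=L_n\cap\big([c,b]\times S^3\big)
\]
is an embedded $J$-holomorphic annulus between $K_1$ and $K$.

By~\eqref{eq_sub}, the function $e^a|_C$ has positive Laplacian. It has no critical points on $\partial C$. Let $g$ be a $C^2$-close Morse function which agrees with it near $\partial C$. Then $\Delta g>0$, so $g$ has no critical point of index $2$. Replace the $\R$-component of the inclusion of $C$ by $\log g$. The result is still an embedding, and it is a ribbon concordance from $K_1$ down to $K$. By Corollary~\ref{cor_gordon}, $K$ is an unknot.

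The self-linking number is given by the usual adjunction argument. Along $K$ the complex lines $TD$ and $\xi_0$ are distinct, since only $\xi_0$ is tangent to $S_c$. So they are complementary, and $K$ is transverse to $\xi_0$. Extend $\xi_0|_K$ to a complex complement $N$ of $TD$ over $D$.

Let $\nu$ be an outward pointing section of $TD$ along $K$. Since $da(\nu)>0$, we have $\nu\wedge Z=\kappa\,\partial_a\wedge Z$ with ${\rm Re}\,\kappa>0$. Moreover, $\partial_a\wedge Z$ extends from $S_c$ to a nowhere vanishing section of $\Lambda^2_\C TB_c$, because every map $S^3\to\C^*$ is null-homotopic. Therefore, if we extend $\nu$ and $Z$ to generic sections of $TD$ and $N$, their algebraic counts of zeros add up to $0$. The count for $\nu$ is $\chi(D)=1$, so the count for $Z$ is $-1$.

Pushing $D$ along this section of $N$ gives a disk $D'\subset B_c$ with boundary $K_Z$ and $D\cdot D'=-1$. The intersection number of two surfaces in the four-ball is the linking number of their boundaries, so $\slk(K)=-1$.
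\end{proof}

\subsubsection{Proof of Proposition~\ref{prop_nondeg}}\label{sec_end}

Let $P$ be the orbit of Lemma~\ref{lem_index}. It satisfies~i). We have $\mu_{CZ}(P)=1$, and $\rho(P)>1/2$ by Lemma~\ref{lem_short}. So (R3) shows that $P$ is not hyperbolic and that $\rho(P)<1$, which gives~ii). By Lemma~\ref{lem_short} again, $P$ is prime and non-contractible. Its preimage $\tilde P\subset S^3$ is therefore a prime closed orbit, and it is the asymptotic limit of $u$ at its only puncture.

Fix $c\ll0$. By the asymptotic behavior at $0$, the map $u$ is transverse to $S_c$, and $u^{-1}(S_c)$ is one circle, which $u$ embeds $C^1$-close to $\tilde P$. Choose $r>0$ such that $a\circ u<c$ on $\{0<|z|\leq r\}$.

On the compact disk $\{|z|\geq r\}\cup\{\infty\}$ we have $u_n\to u$ in $C^\infty$. So, for large $n>-c$, the restriction of $u_n$ to this disk meets $S_c$ transversally in one knot $K$ which is $C^1$-close to $\tilde P$. Also $a\circ u_n<c$ on $\{|z|=r\}$. There are no further intersections with $S_c$ in $\{|z|<r\}$. Otherwise $a\circ u_n$ would attain an interior maximum at a level $\geq c>-n$, where $J_n=J$, against the maximum principle.

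Thus $K=L_n\cap S_c$, and by Lemma~\ref{lem_knot} it is an unknot with self-linking number $-1$. Being $C^1$-close to $\tilde P$, it is transversely isotopic to $\tilde P$. This proves~iii). \qed

\subsection{The degenerate case}\label{sec_degenerate}

We use the following consequence of the Arzel\`a-Ascoli theorem. Suppose that $f_n\to f$ in $C^\infty$, with $f$ positive, and that $P_n$ are closed Reeb orbits of $f_n\lambda_0$ with bounded periods. Then a subsequence of $P_n$ converges in $C^\infty$ to a closed Reeb orbit of $f\lambda_0$. The limiting period is positive because Reeb vector fields have no zeros.

It follows that $\F$ is open in the $C^\infty$-topology. Indeed, contractible orbits with period at most $\pi$ and $\rho\leq1$ can only converge to an orbit with the same properties, by (R1).

Now let $f\in\F$ be arbitrary. Non-degeneracy is a dense condition~\cite[Proposition~6.1]{convex}, so there are $f_n\in\F$ with $f_n\to f$ and $f_n\lambda_0$ non-degenerate. Let $P_n$ be given by Proposition~\ref{prop_nondeg}, and pass to a subsequence converging to a closed Reeb orbit $P$ of $f\lambda_0$. By continuity, $P$ has period at most $\pi/2$, its Floquet multipliers have modulus one, and $\rho(P)\leq1$. Lemma~\ref{lem_short} shows that $\rho(P)>1/2$ and that $P$ is prime and non-contractible.

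The preimage of $P$ in $S^3$ is therefore a knot, and the preimages of the $P_n$ converge to it as embedded loops. For large $n$ they are transversely isotopic to it, so it is an unknot with self-linking number $-1$. By Lemma~\ref{lem_descent}, $P$ is $2$-unknotted and $\slk(P)=-1/2$. We have shown that, for every $f\in\F$, the form $f\lambda_0$ has an orbit as in Theorem~\ref{main}, with period at most $\pi/2$.

Finally, let $\lambda$ be dynamically convex. The kernel of a dynamically convex form is tight~\cite[Theorem~1.5]{char2}, and $\R P^3$ has only one tight contact structure up to diffeomorphism~\cite[Theorem~2.1]{Hon}. Complex conjugation reverses the sign of $\lambda_0$. So, after a diffeomorphism, $\lambda=f\lambda_0$ with $f>0$. Multiplying contact forms by a positive constant only rescales the periods, so we may assume that $f<1$. Then $f\in\F$ by (R2).

By Gray's stability theorem, every contact form $C^\infty$-close to $\lambda$ is carried by a diffeomorphism to a form $g\lambda_0$ with $g$ $C^\infty$-close to $f$. Since $\F$ is open, there is a neighborhood $\U$ of $\lambda$ in which $g$ always belongs to $\F$. Theorem~\ref{main} holds with this $\U$ and any $T>\pi/2$. \qed

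\end{document}
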